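\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Am}{\operatorname{Am}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\st}{{\operatorname{st}}}
\newcommand{\ab}{{\operatorname{ab}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lra}{\longrightarrow}
\newcommand{\fa}{\mathfrak a}
\newcommand{\hH}{\widehat H}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title{Class Field Towers with Prescribed Galois Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
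Let $k_0/F_0$ be a Galois extension of number fields with group $\Delta$, in which some infinite place splits completely, and let $p$ be a prime dividing neither $|\Delta|$ nor the class number of $k_0$. We prove that every finite $p$-group with an action of $\Delta$ is, together with this action, the Galois group of the $p$-class field tower of $k_0F$ for a suitable extension $F/F_0$. The towers of finitely many fields can be prescribed simultaneously over the same $F$. For dihedral extensions this yields, over a single base field, any finite portion of a corrected form of a conjecture of Lemmermeyer.
\end{abstract}

\maketitle

\section{A Short History of Realization Theorems}

A reflection theorem says that certain combinations of class groups cannot occur. To know that all such restrictions have been found, one needs theorems of the opposite kind, which produce fields with prescribed class groups.

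Dihedral extensions are the first test case. Let $p$ be odd, let $L/F$ have the dihedral group $D_p$ of order $2p$ as its Galois group, and let $k$ and $K$ be intermediate fields of degree $2$ and $p$ over $F$. Write $r_p$ for the $p$-rank of the class group and $E$ for the unit group. Extending work of B\"olling \cite{Boe} on complex quadratic fields $k$, Lemmermeyer \cite{Lem} proved

\begin{prop}\label{PLem}
Suppose that $p \nmid h(F)$ and that $L/k$ is unramified, and define $e$ by $p^e = (E_F : N_{K/F}E_K)$. Then $r_p(K) \ge r_p(k)-1-e$.
\end{prop}

For inequalities of this type with other Galois groups, see Klys \cite{Klys}. Lemmermeyer expected the upper bound $r_p(K) \le \frac{p-1}2(r_p(k)-1)$, and his Conjecture~3 asserts that, for a fixed $F$, all triples $(e, r_p(k), r_p(K))$ within these bounds and with $e \le \dim E_F/E_F^p$ actually occur. He also asked, on the basis of computations, whether $\Cl_3(K)$ has unbounded exponent; in his examples $\Cl_3(k) \simeq (3,3)$.

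All these invariants can be read off from one group. For a number field $k$, let $k^\infty$ denote its $p$-class field tower, that is, its maximal unramified $p$-extension. If $k/F$ is Galois with group $\Delta$ of order prime to $p$, then
$$ \Gal(k^\infty/F) \simeq G \rtimes \Delta, \qquad G = \Gal(k^\infty/k), $$
and this group determines the $p$-class groups of all fields between $k$ and $k^\infty$, with their Galois actions and capitulation kernels. The underlying question is therefore which $p$-groups $G$ with an action of $\Delta$ occur. There are detailed predictions, due to Boston, Bush \& Hajir \cite{BBH1,BBH2} for quadratic fields and to Liu, Wood \& Zureick-Brown \cite{LWZ} in general.

If one forgets the action, the answer is known. Yahagi \cite{Yah} showed that every finite abelian $p$-group is a $p$-class group, and Ozaki \cite{Oza} that every finite $p$-group is the group of a $p$-class field tower. Hajir, Maire \& Ramakrishna \cite{HMR} gave his theorem the following form.

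\begin{prop}\label{POz}
Let $F_0$ be a number field with $p \nmid h(F_0)$, and let $G$ be a finite $p$-group. Then $\Gal(F^\infty/F) \simeq G$ for some finite extension $F/F_0$.
\end{prop}

Kim \cite{Kim} has lowered the degree of $F$, Maire \& Sankara \cite{MS} have added splitting conditions, and Kataoka \& Ozaki \cite{KO} have used Ozaki's theorem to prescribe unit groups in $p$-extensions. All the Galois groups in these results are $p$-groups, so they do not apply to $D_p$ or $A_4$. Greither \& Kataoka \cite{GK} study the realization of minus class groups as Galois modules, up to an equivalence relation.

In this article we prove Ozaki's theorem with operators, and for several fields at once.

\section{The Main Results}

Throughout, $p$ is a prime, $\Delta$ is a finite group of order prime to $p$, and `unramified' includes the infinite places. We call $F/F_0$ a {\em $p$-tower} if it is a finite tower of cyclic extensions of degree $p$ in which no infinite place ramifies. If $k_0/F_0$ has Galois group $\Delta$, then so has $k_0F/F$. Isomorphisms with $G \rtimes \Delta$ are understood to respect the projections to $\Delta$.

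\begin{thm}\label{T1}
Let $k_0/F_0$ be a Galois extension with group $\Delta$. Assume that $p \nmid h(k_0)$ and that some infinite place of $F_0$ splits completely in $k_0$. Then for every finite $p$-group $G$ with an action of $\Delta$ there is a $p$-tower $F/F_0$ of degree at most $6p\,|G|^4|\Delta|^2$ such that, with $k = k_0F$,
$$ \Gal(k^\infty/F) \simeq G \rtimes \Delta. $$
\end{thm}

The case $p=2$ is included, and $k_0$ may contain the $p$-th roots of unity. For $\Delta = 1$ we recover Proposition \ref{POz}. Every $\Delta$ is the group of an extension of totally real fields (embed it in a symmetric group), so for a given $\Delta$ the theorem applies to all but finitely many $p$. For $|\Delta| = 2$ or $3$ it applies to every $p \nmid |\Delta|$, because $\Q(\sqrt5\,)$ and $\Q(\zeta_7)^+$ have class number $1$.

\begin{cor}\label{C1}
Let $k_0/F_0$ be as in Theorem \ref{T1}, let $P$ be a finite $p$-group with an action of $\Delta$, and let $B$ be a finite $\Z_p[P \rtimes \Delta]$-module. Then there is an extension $L/F$ with group $P \rtimes \Delta$, unramified over the fixed field of $P$, such that $\Cl_p(L) \simeq B$ as a Galois module.

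In particular, every finite $\Z_p[D_p]$-module ($p$ odd) and every finite $\Z_2[A_4]$-module is the $p$-class group of a totally real field.
\end{cor}

In Theorem \ref{T1} the base field is built for a single group $G$, whereas Lemmermeyer's conjecture asks for many extensions of the same base. The next result provides them.

\begin{thm}\label{T2}
Let $k_1, \ldots, k_t$ be Galois extensions of $F_0$ with groups $\Delta_i$ of order prime to $p$, such that $p \nmid h(k_i)$ for all $i$ and $k_i \cap k_j = F_0$ for $i \ne j$. Assume that some infinite place of $F_0$ splits completely in all of them. For each $i$ let $G_i$ be a finite $p$-group with an action of $\Delta_i$ such that $(G_i^\ab)^{\Delta_i} = 1$. Then there is a $p$-tower $F/F_0$ with $p \nmid h(F)$ and
$$ \Gal((k_iF)^\infty/F) \simeq G_i \rtimes \Delta_i \qquad (i = 1, \ldots, t). $$
\end{thm}

The condition on $G_i^\ab$ is forced by $p \nmid h(F)$. Nothing is assumed about the class number of the compositum of the $k_i$.

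For quadratic extensions the starting fields are always available. Let $p$ be odd, and call a finite $p$-group with an action of a group $\la\tau\ra$ of order $2$ a {\em minus group} if $\tau$ acts on $G^\ab$ by inversion. If $k/F$ is quadratic, $p \nmid h(F)$ and $k^\infty/k$ is finite, then $\Gal(k^\infty/k)$ is a minus group. There is no other restriction:

\begin{thm}\label{T3}
For every odd prime $p$ and every $N \ge 1$ there is a totally real field $F$ with $p \nmid h(F)$ and the following property: for each minus group $G$ of order at most $N$, there are at least $N$ totally real quadratic extensions $k/F$ with $\Gal(k^\infty/F) \simeq G \rtimes \la\tau\ra$.
\end{thm}

Here $F$ has to depend on $N$. Indeed, by Shafarevich \cite{Sha} the relation rank of $\Gal(k^\infty/k)$ exceeds its generator rank by at most $\dim E_k/E_k^p \le 2[F:\Q]$, and for the minus group $(\Z/p)^d$ this excess is $d(d-1)/2$.

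Lemmermeyer's Conjecture 3 needs a correction, since $e \le r_p(k)-1$ always holds (see Section \ref{SDi}). With this correction we have

\begin{thm}\label{T4}
For every odd prime $p$ and every $N \ge 1$ there is a totally real field $F$ with $p \nmid h(F)$ and the following property: whenever
$$ 1 \le r \le N, \qquad 0 \le e \le r-1, \qquad r-1-e \le R \le \tfrac{p-1}2(r-1), $$
there is a $D_p$-extension $L/F$, unramified over $k$, with $r_p(k) = r$, $r_p(K) = R$ and $(E_F : N_{K/F}E_K) = p^e$.
\end{thm}

We do not prove the conjecture for a base field given in advance. For $F = \Q$ it implies that quadratic fields have unbounded $p$-rank, which is open. Nor do we treat extensions, such as CM extensions, in which no infinite place splits completely.

All these results follow from a theorem with no hypothesis on class numbers. For a number field $M$ put $Y(M) = \Hom(\Cl(M), \F_p)$.

\begin{thm}\label{T5}
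Let $k_0/F_0$ be a Galois extension with group $\Delta$ in which some infinite place of $F_0$ splits completely, and let $G$ be a finite $p$-group with an action of $\Delta$. Then there are a $p$-tower $F/F_0$ and an unramified extension $M/k_0F$, Galois over $F$ with group $G \rtimes \Delta$, such that the same simple $\F_p[\Delta]$-modules occur in $Y(M)^G$ and in $Y(k_0)$.
\end{thm}

The plan of the proof is that of \cite{Oza} and \cite{HMR}. One solves an embedding problem with tame ramification and then absorbs the ramification in a cyclic extension of the base. The primes are selected by means of free summands of the unit group, and an extra base change removes an obstruction. Since $\Delta$ is present, the kernels of our embedding problems need not be cyclic. We handle them with exterior squares of decomposition groups. This idea comes from Fr\"ohlich's theory of central extensions \cite{Fro}, and Kim \cite{Kim} uses it for $\Delta = 1$, together with auxiliary primes that control the decomposition groups.

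The main new difficulty is that Theorem \ref{T2} forces us to work in a compositum whose class group is unknown and may grow along the way. We deal with this in Propositions \ref{PUn} and \ref{PBoot}: free summands exist as soon as there are many more infinite places than generators of the class group, and this situation can always be reached.

\section{Preliminaries}

Let $M$ be a number field with id\`ele class group $C_M$. For a place $w$ let $U_w$ be the unit group of $M_w$, with $U_w = M_w^\times$ if $w$ is infinite. A {\em character} is a continuous homomorphism to $\F_p$. We identify characters of $C_M$ with characters of the absolute Galois group, so that $Y(M)$ is the group of unramified characters. A prime $Q$ is called {\em tame} if $NQ \equiv 1 \bmod p$; then $U_Q/U_Q^p$ has order $p$.

For a finite set $T$ of finite primes put
$$ \Sel_T(M) = \{\alpha \in M^\times : p \mid \ord_w \alpha \text{ for all finite } w \notin T\}/M^{\times p}. $$
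This group is finite, and $\Sel(M) = \Sel_\varnothing(M)$ contains $E_M/E_M^p$. If $w \notin T$, every class in $\Sel_T(M)$ has a representative in $U_w$, unique modulo $U_w^p$, so characters of $U_w$ can be evaluated on $\Sel_T(M)$. The first lemma is well known; compare \cite{GM}.

\begin{lem}\label{LRec}
Let $S$ and $T$ be disjoint finite sets of finite primes. Let $\psi_w$ $(w \in T)$ be characters of $M_w^\times$, and let $\theta_Q$ $(Q \in S)$ be characters of $U_Q$. There is a character of $C_M$ with these restrictions, unramified outside $S \cup T$, if and only if $\sum \psi_w + \sum \theta_Q$ vanishes on $\Sel_T(M)$.
\end{lem}

\begin{proof}
The data define a character of the open subgroup $\mathcal U = \prod_{w \in T} M_w^\times \times \prod_{w \notin T} U_w$ of the id\`ele group $J$. It extends to the $\F_p$-vector space $J/M^\times J^p$ if and only if it vanishes on $\mathcal U \cap M^\times J^p$. The elements of this intersection have the form $\alpha x^p$ with $\alpha$ representing a class in $\Sel_T(M)$, and every class occurs.
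\end{proof}

\begin{lem}\label{LCh}
Let $M/F$ be Galois, let $Z$ be a finite subgroup of $M^\times/M^{\times p}$, and let $\phi : Z \to \F_p$ be a homomorphism. There are infinitely many tame primes $Q$ of $M$, completely split over $F$, for which some nontrivial character $\theta$ of $U_Q$ restricts to $\phi$ on $Z$.
\end{lem}

\begin{proof}
The group $Z$ injects into $M(\mu_p)^\times/M(\mu_p)^{\times p}$. Identify $\mu_p$ with $\F_p$. By Kummer theory and Chebotarev's theorem, there are infinitely many primes of $M(\mu_p)$, unramified and of degree one over $\Q$, whose $p$-th power residue symbol equals $\phi$ on $Z$. Take the primes of $M$ below them.
\end{proof}

Put $\Gamma = \Gal(M/F)$, and let $Q$ be completely split over $F$. A continuous homomorphism $u$ from $U_Q$ or $M_Q^\times$ to an $\F_p[\Gamma]$-module $B$ gives a $\Gamma$-homomorphism
$$ u^\Gamma : \Sel(M) \lra B, \qquad u^\Gamma(\alpha) = \sum_{g \in \Gamma} g\, u(g^{-1}\alpha). $$
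Let $Q$ be tame and let $\theta$ be a nontrivial character of $U_Q$, viewed as taking values in $\F_p \subseteq \F_p[\Gamma]$. Then $\theta^\Gamma$ is the localization map
$$ \Sel(M) \lra \bigoplus_{g \in \Gamma} U_{gQ}/U_{gQ}^p \simeq \F_p[\Gamma]. $$
We say that $(Q,\theta)$ {\em realizes} $\theta^\Gamma$. A $\Gamma$-homomorphism to $\F_p[\Gamma]$ is determined by its coefficient of $1$. So by Lemma \ref{LCh}, {\em every $\Gamma$-homomorphism $\Sel(M) \to \F_p[\Gamma]$ is realized by infinitely many primes}.

The next lemma is our only tool for computing class groups. The case $Y(M) = 0$ is essentially in \cite{Fro} and \cite{Kim}.

\begin{lem}\label{LGen}
Let $\widetilde M/M$ be an elementary abelian $p$-extension with group $V$, ramified exactly at a set $S$ of tame primes, whose inertia groups generate $V$. Assume that
\begin{enumerate}
\item[(a)] the image of $\Sel(M)$ in $\bigoplus_{Q \in S} U_Q/U_Q^p$ has index at most $|V|$;
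\item[(b)] $\bigwedge^2 V$ is generated by the subgroups $\bigwedge^2 D_Q$, where $D_Q \subseteq V$ is the decomposition group of $Q \in S$.
\end{enumerate}
Then the restriction map $Y(M) \to Y(\widetilde M)^V$ is bijective.
\end{lem}

\begin{proof}
The map is injective because $\widetilde M/M$ has no nontrivial unramified subextension. Let $\psi \in Y(\widetilde M)^V$ be nonzero, and let $N/\widetilde M$ be the corresponding extension. Then $H = \Gal(N/M)$ is a central extension of $V$ by $\Z/p$.

For $Q \in S$, an inertia group of $Q$ in $H$ has order $p$, since $N/\widetilde M$ is unramified. Frobenius commutes with it because $NQ \equiv 1 \bmod p$, so the decomposition groups of $Q$ in $H$ are abelian. By (b) the commutator pairing $\bigwedge^2 V \to \Z/p$ vanishes, and $H$ is abelian.

Let $H_0 \subseteq H$ be generated by the inertia groups. It maps onto $V$, so $H = H_0 \cdot \Z/p$ is elementary abelian. By Lemma \ref{LRec}, $H_0$ is a quotient of the cokernel of the map in (a). Hence $|H_0| \le |V|$ and $H = H_0 \times \Z/p$. The fixed field of $H_0$ is unramified over $M$ and generates $N$ over $\widetilde M$, so $\psi$ comes from $Y(M)$.
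\end{proof}

Note that (b) is empty if $V$ is cyclic.

\section{Galois Action on Units}

From now on $M/F$ is a Galois extension with group $\Gamma = G \rtimes \Delta$, where $G$ is a $p$-group, and $k$ is the fixed field of $G$. We attach two numbers to it:
\begin{align*}
 a &= \text{the number of infinite places of $F$ that split completely in $k$}, \\
 y &= \dim Y(M)^G.
\end{align*}
Let $I_s$ be the kernel of the map $\F_p[\Delta]^s \to \F_p$ that adds all coefficients. Recall that all $\F_p[\Delta]$-modules are semisimple; in particular $I_s$ contains $\F_p[\Delta]^{s-1}$.

\begin{lem}\label{LDir}
If $1 \le s \le a$, then $E_k/E_k^p$ has a direct summand isomorphic to $I_s$.
\end{lem}

\begin{proof}
By the unit theorem, $(E_k \otimes \R) \oplus \R$ is the permutation representation of $\Delta$ on the infinite places of $k$, and these contain $a$ free orbits. Since $p \nmid |\Delta|$, the reduction modulo $p$ of a $\Z[\Delta]$-lattice depends only on its character. Apply this to $E_k$ modulo torsion.
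\end{proof}

\begin{prop}\label{PUn}
Assume that at most $|\Gamma|$ places of $k$ ramify in $M$, all of them finite and prime to $p$. Then $\Sel(M)$ has a free $\F_p[\Gamma]$-summand of rank at least $a - 4|\Gamma|^2(y+1)$.
\end{prop}

\begin{proof}
Put $n = |\Gamma|$, and write $\rk$ for the $p$-rank of a finite abelian group. We first show that
\begin{equation}\label{EH0}
 \rk \hH^0(G,E_M) \le n + n^2 + n^2y.
\end{equation}
Let $U = \prod_w U_w$. The sequences $1 \to E_M \to U \to U/E_M \to 1$ and $1 \to U/E_M \to C_M \to \Cl(M) \to 1$ give exact sequences of Tate cohomology groups
\begin{gather*}
 \hH^{-1}(G,U/E_M) \lra \hH^0(G,E_M) \lra \hH^0(G,U), \\
 H_1(G,\Cl(M)) \lra \hH^{-1}(G,U/E_M) \lra \hH^{-1}(G,C_M).
\end{gather*}
By Shapiro's lemma and local class field theory, $\hH^0(G,U)$ is a sum of cyclic groups, one for each ramified prime of $k$; so its rank is at most $n$. By Tate's theorem $\hH^{-1}(G,C_M) \simeq H_2(G,\Z)$, which has rank at most $n^2$. Finally, $Y(M)$ embeds in $\F_p[G]^y$, so $\rk \Cl(M) \le ny$. Since $H_1(G,\Cl(M))$ is a subquotient of $\Cl(M)^{|G|}$, its rank is at most $n^2y$. This proves (\ref{EH0}).

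Put $Z = E_M/E_M^p$ and $\nu_G = \sum_{g \in G} g$. The $\Delta$-module $\nu_G Z$ is the image in $Z$ of the submodule $N_{M/k}E_M \cdot E_k^p/E_k^p$ of $E_k/E_k^p$. The codimension of this submodule is bounded by (\ref{EH0}). The kernel of $E_k/E_k^p \to Z$ embeds in $H^1(G,\mu_p(M))$, so it has dimension at most $n$. By Lemma \ref{LDir} and semisimplicity, $\nu_G Z$ contains $\F_p[\Delta]^s$ for some
$$ s \ge a - 1 - 2n - n^2 - n^2y \ge a - 4n^2(y+1). $$
Choose $z_1, \ldots, z_s \in Z$ such that the $\nu_G z_i$ form a basis of this free $\F_p[\Delta]$-module. The map $\F_p[\Gamma]^s \to Z$ defined by the $z_i$ is injective on $G$-invariants. As $G$ is a $p$-group, it is injective. Its image is a direct summand of $\Sel(M)$, because free $\F_p[\Gamma]$-modules are injective modules.
\end{proof}

\section{Base Change}

Let $F'/F$ be cyclic of degree $p$ with group $C$, and put $M' = MF'$. We call $F'$ {\em admissible} for $M/F$ if $F' \not\subseteq M$, no infinite place ramifies in $F'/F$, and the restriction map $Y(M) \to Y(M')^C$ is bijective. Then $\Gal(M'/F) = \Gamma \times C$, and $M'/F'$ has group $\Gamma$. Let $a'$ and $y'$ be the numbers attached to $M'/F'$.

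\begin{lem}\label{LAdm}
If $F'$ is admissible, then $a' \ge pa$ and $y' \le py$, and the same simple $\F_p[\Delta]$-modules occur in $Y(M')^G$ and in $Y(M)^G$. In particular, an inequality $a \ge c(y+1)$ implies $a' \ge c(y'+1)$.
\end{lem}

\begin{proof}
The first inequality is clear. The $\F_p[\Delta \times C]$-module $Y(M')^G$ has $Y(M)^G$ as its $C$-invariants. An $\F_p[C]$-module whose invariants have dimension $d$ has dimension between $d$ and $pd$. Apply this to each isotypic component for $\Delta$.
\end{proof}

Lemma \ref{LAdm} allows $y$ to grow as fast as $a$, which would make Proposition \ref{PUn} useless. We can do better at the start, when $G = 1$ and $M = k$.

\begin{prop}\label{PBoot}
Let $k/F$ have group $\Delta$, assume that $a \ge 1$, and let $c > 0$. After finitely many admissible extensions we have $a \ge c(y+1)$. If $y = 0$ at the outset, then $i$ steps suffice as soon as $p^i \ge c$.
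\end{prop}

\begin{proof}
Let $z$ be the least integer such that $Y(k)$ embeds in $\F_p[\Delta]^z$, and let $1 \le s \le a$. We construct an admissible $F'$ for which
\begin{equation}\label{EZ}
 z' \le z + (p-1)\max(0,\, z-s+1).
\end{equation}

By Lemma \ref{LDir} there is a surjection $f = (f_1, \ldots, f_s) : \Sel(k) \to I_s$. Let $(Q_j,\theta_j)$ realize $f_j$, where the $Q_j$ lie above distinct primes of $F$. Put
$$ Y_0 = \{\psi \in Y(k) : \psi(gQ_j) = 0 \text{ for all } g \in \Delta \text{ and all } j\}. $$
We claim that these choices can be made so that $Y_0$ embeds in $\F_p[\Delta]^{\max(0,z-s+1)}$.

Suppose first that $\mu_p \not\subseteq k$. The Galois group of $k(\mu_p, \sqrt[p]{\Sel(k)}\,)$ over $k$ has no quotient of order $p$, since $\Gal(k(\mu_p)/k)$ acts on its Sylow $p$-subgroup by a nontrivial character. So this field is linearly disjoint from the Hilbert $p$-class field of $k$, and in Lemma \ref{LCh} we may also prescribe the class of $Q_j$ in $\Cl(k)/p$. This module has $z$ generators, and we let the $Q_j$ represent $\min(s,z)$ of them.

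Now suppose that $\mu_p \subseteq k$. Kummer theory identifies $Y(k) \otimes \mu_p$ with a submodule $B$ of $\Sel(k)$, and $Y_0 \otimes \mu_p$ with $B \cap \ker f$. Choose the surjection $f$ so that its restriction to each isotypic component of $B$ has the largest possible rank. A simple module then occurs in $B \cap \ker f$ only as often as its multiplicity in $B$ exceeds that in $I_s$. Since $I_s \supseteq \F_p[\Delta]^{s-1}$, and since tensoring with $\mu_p$ preserves free modules, the claim follows.

As $f$ takes values in $I_s$, Lemma \ref{LRec} gives a character of $C_k$ that equals $\theta_j \circ g^{-1}$ on $U_{gQ_j}$ for all $g$ and $j$, and is unramified elsewhere. After averaging over $\Delta$ it is invariant. Since $p \nmid |\Delta|$, it then comes from a character of $F$. Let $F'$ be the corresponding field, and put $k' = kF'$. The image of $f$ has index $p$ in $\F_p[\Delta]^s$, so $F'$ is admissible by Lemma \ref{LGen}.

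Let $\gamma$ generate $C$. Suppose that the restriction of $\psi \in Y(k)$ lies in $(\gamma-1)Y(k')$. Then it vanishes on the prime of $k'$ above $gQ_j$, because this prime is fixed by $\gamma$. Its norm is $gQ_j$, so $\psi \in Y_0$. Hence for $1 \le i \le p-1$ the map $(\gamma-1)^i$ embeds $\ker(\gamma-1)^{i+1}/\ker(\gamma-1)^i$ in $Y_0$. Therefore the $\Delta$-module $Y(k')$ embeds in $Y(k) \oplus Y_0^{p-1}$, and (\ref{EZ}) follows.

We iterate this construction. After $i$ steps we have $a \ge p^i$, and we take $s = p^i$. Let $z_i$ be the value of $z$ at this stage, and put $t_i = z_i/p^i$. For $i \ge 1$, inequality (\ref{EZ}) gives
$$ t_{i+1} \le \max\bigl(t_i/p,\ t_i - (1-p^{-1})(1-p^{-i})\bigr) \le \max\bigl(t_i/p,\ t_i - \tfrac14\bigr). $$
So $t_i \to 0$. Since $y \le |\Delta| z$, we get $(y+1)/a \to 0$. If $y = 0$ at the outset, then it remains $0$ by Lemma \ref{LAdm}.
\end{proof}

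The next result absorbs ramification. When $\Gamma$ is a $p$-group, $Y(M) = 0$ and $S = \varnothing$, it is the stability theorem of \cite{HMR}.

\begin{prop}\label{PAbs}
Assume that $\Sel(M)$ has a free summand of rank $|\Gamma|$. Let $M_1 \subseteq M$ be Galois over $F$, and let $S$ be a finite set of tame primes of $F$ that split completely in $M_1$. Assume that the inertia groups of the primes of $M$ above $S$ have order $p$ and generate $\Gal(M/M_1)$. Then there is an admissible $F'$ such that $MF'/F'$ is unramified at the primes above $S$.

In particular (take $M_1 = M$ and $S = \varnothing$), admissible extensions exist.
\end{prop}

\begin{proof}
For $q \in S$ choose a nontrivial character $\theta_q$ of $U_q$, and put $\phi_0 = -\sum_{q \in S} \theta_q$ on $\Sel(F)$.

Suppose that $\alpha \in \Sel(F)$ becomes a $p$-th power $\beta^p$ in $M$. Then $M_1(\beta)/M_1$ is unramified above $S$, so $\beta \in M_1$. Hence $\alpha$ is a $p$-th power in $F_q$ for all $q \in S$, and $\phi_0(\alpha) = 0$. Thus $\phi_0$ is the pullback of a linear form $\phi_1$ on $\Sel(M)$.

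Let $f_1 : \Sel(M) \to \F_p[\Gamma]$ be the $\Gamma$-homomorphism whose coefficient of $1$ is $\phi_1$. The coefficients of $f_1(\alpha)$ add up to $\phi_0(N_{M/F}\alpha)$. This is $0$, because the primes of $S$ have ramification index $p$, so that norms of local units are $p$-th power residues there. Hence $f_1$ takes values in the augmentation ideal $I$ of $\F_p[\Gamma]$.

Write $\Sel(M) = \Phi \oplus Z$ with $\Phi$ free of rank $|\Gamma|$. Define $f$ to be $f_1$ on $Z$ and a surjection onto $I$ on $\Phi$. We have $\Phi^\Gamma = \nu_\Gamma \Phi$ and $\nu_\Gamma I = 0$, where $\nu_\Gamma = \sum_{g \in \Gamma} g$. So $f$ and $f_1$ agree on $\Sel(M)^\Gamma$, which contains the image of $\Sel(F)$.

Let $(Q,\theta)$ realize $f$, and let $q_1$ be the prime of $F$ below $Q$. Since $F_{q_1} = M_Q$, we may regard $\theta$ as a character of $U_{q_1}$, and then $\theta = \phi_0$ on $\Sel(F)$. By Lemma \ref{LRec} there is a cyclic extension $F'/F$ of degree $p$ ramified exactly at $S \cup \{q_1\}$. It is not contained in $M$, since $q_1$ splits in $M$.

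An inertia group of $q \in S$ in $\Gamma \times C$ is cyclic, and both of its projections have order $p$. It therefore meets $\Gamma \times 1$ and $1 \times C$ trivially, so $M'/F'$ and $M'/M$ are unramified above $S$. Thus $M'/M$ is ramified exactly at the conjugates of $Q$. The image $I$ of $f$ has index $p$, and Lemma \ref{LGen} shows that $F'$ is admissible.
\end{proof}

\section{Embedding Problems}

In this section $M/k$ is unramified. Let $\widetilde\Gamma = \widetilde G \rtimes \Delta \to \Gamma$ be a surjection whose kernel $V \subseteq \widetilde G$ is a minimal normal subgroup of $\widetilde\Gamma$. Then $V$ is central in the $p$-group $\widetilde G$ and is a simple $\F_p[\Delta]$-module. In particular $\dim V \le |\Delta|$.

A {\em lift} is a continuous homomorphism $\rho : \Gal(\overline F/F) \to \widetilde\Gamma$ that induces the given map to $\Gamma$. Multiplying a lift by a cocycle with values in $V$ gives another lift. The restriction of $\rho$ to $\Gal(\overline F/M)$ defines a $\Gamma$-homomorphism $r : C_M \to V$. We call $\rho$ {\em good} if $r$ ramifies only at tame primes that are completely split over $F$.

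\begin{prop}\label{PLift}
Let $F'/F$ be cyclic of degree $p$ with $F' \not\subseteq M$. Then $M'/F'$ has a good lift.
\end{prop}

\begin{proof}
Let $v$ be a place of $F$ and $w \mid v$ a place of $M$. Let $M_w^{\rm ur}$ be the maximal unramified extension of $M_w$, which is $M_w$ itself if $w$ is infinite. Since $M/k$ is unramified, the inertia group of $w$ in $\Gamma$ has order prime to $p$. So $\Gal(M_w^{\rm ur}/F_v)$ has $p$-cohomological dimension at most $1$, and there is a local lift $\rho_v$ that factors through this group.

The obstruction to a global lift \cite[\S3.5]{NSW} is thus a locally trivial class in $H^2(F,V)$. By Poitou--Tate duality \cite[\S8.6]{NSW}, the group of such classes is dual to the group of locally trivial classes in $H^1(F,V^*)$, where $V^* = \Hom(V,\mu_p)$. The latter group vanishes by Chebotarev's theorem, because $V^*$ becomes trivial over $k(\mu_p)$, which has degree prime to $p$ over $F$. So a lift $\rho$ exists. At each $v$ it is the product of $\rho_v$ and a cocycle, with class $c_v \in H^1(F_v,V)$. Almost all $c_v$ are unramified.

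Now restrict $\rho$, the $\rho_v$ and the $c_v$ to $F'$ and its places $v'$. Let $\mathcal L_{v'} \subseteq H^1(F'_{v'},V)$ be the group of unramified classes, with $\mathcal L_{v'} = 0$ for infinite $v'$. Let $\mathcal B$ be the finite group of classes in $H^1(F',V^*)$ that are orthogonal to every $\mathcal L_{v'}$ under the local pairings $\la\ ,\ \ra$. Poitou--Tate duality gives the exact sequence
\begin{equation}\label{EPT}
 H^1(F',V) \lra \bigoplus_{v'} H^1(F'_{v'},V)/\mathcal L_{v'} \lra \Hom(\mathcal B, \Q/\Z).
\end{equation}
The image of $(c_{v'})$ under the second map is $\lambda(b) = \sum_{v'} \la c_{v'}, b \ra$.

Let $\Sigma$ be the set of primes of $F'$ that are prime to $p$ and split completely in $M'(\mu_p)$. Suppose that $b \in \mathcal B$ is locally trivial at all $q \in \Sigma$. By Chebotarev's theorem its restriction to $M'(\mu_p)$ vanishes, so $b$ is inflated from $\Gal(M'(\mu_p)/F') \simeq \Gal(M(\mu_p)/F)$. Therefore $b$ is the restriction of a class $b_0 \in H^1(F,V^*)$. Since restriction multiplies local invariants by local degrees,
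$$ \lambda(b) = [F':F] \sum_v \la c_v, b_0 \ra = 0. $$
By local duality, $\lambda$ is then a finite sum of forms $\la d_q, \cdot\, \ra$ with $q \in \Sigma$ and $d_q \in H^1(F'_q,V)$. By (\ref{EPT}) there is an $x \in H^1(F',V)$ with $x \equiv c_{v'} \bmod \mathcal L_{v'}$ for all $v' \notin \Sigma$. Multiplying $\rho$ by a cocycle in the class $-x$ gives a good lift.
\end{proof}

A good lift may create new unramified extensions. We now modify it so that it does not.

\begin{prop}\label{PEmb}
Assume that $M/F$ has a good lift and that $\Sel(M)$ has a free summand of rank $2|\Gamma|$. Then there is a surjective lift, with field $\widetilde M$, such that
\begin{enumerate}
\item[(i)] $\widetilde M/M$ is ramified exactly at the primes above $\dim V + 1$ tame primes of $F$; these split completely in $M$, and the inertia groups generate $V$;
\item[(ii)] the restriction map $Y(M) \to Y(\widetilde M)^V$ is bijective.
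\end{enumerate}
\end{prop}

\begin{proof}
Put $\Lambda = \F_p[\Gamma]$, $n = |\Gamma|$ and $m = \dim V$. Fix a basis $v_1, \ldots, v_m$ of $V$ and a vector $v \ne 0$, and let $\fa \subseteq \Lambda$ be the annihilator of $v$. As $V$ is simple, $\Lambda/\fa \simeq \Lambda v = V$. Let $r : C_M \to V$ belong to a good lift, and write $r_Q$ for its local components.

For a character $\psi$ of $C_M$ put $\Psi(c) = \sum_g \psi(g^{-1}c)\,g \in \Lambda$. The corestriction of $\psi \otimes v \in H^1(M,V)$ is a class in $H^1(F,V)$ whose restriction to $M$ is $c \mapsto \Psi(c)v$. Hence $r + \Psi v$ also belongs to a lift. It remains to choose $\psi$.

\smallskip
{\em The local components.} Since $m \le n$, we can write $\Sel(M) = \Lambda^{m+n} \oplus Z$. Let $e_j$ be the basis vectors of $\Lambda^{m+n}$, and let $f_j : \Sel(M) \to \Lambda$ be the coordinate projections. Choose pairs $(Q_j,\theta_j)$ realizing the $f_j$, such that the $Q_j$ lie above distinct primes of $F$ and $r$ is unramified at them. Let $T_1$ be a set of representatives for the $\Gamma$-orbits of primes at which $r$ ramifies, and put $T_0 = T_1 \cup \{Q_1, \ldots, Q_{m+n}\}$. All these primes are completely split over $F$.

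Because $\Lambda v = V$, we can choose homomorphisms $\Psi_Q : M_Q^\times/M_Q^{\times p} \to \Lambda$ for $Q \in T_0$ with the following properties:
\begin{enumerate}
\item[(1)] if $Q \in T_1$, then $r_Q + \Psi_Q v = 0$;
\item[(2)] if $1 \le j \le m$, then $\Psi_{Q_j} = \theta_j$ on units, and $r_{Q_j} + \Psi_{Q_j}v$ maps a fixed uniformizer to $v_j$;
\item[(3)] if $j > m$, then $\Psi_{Q_j} = \theta_j b_j$ on units, where $b_j \in \fa$ will be specified below.
\end{enumerate}
Put $h = \sum_{Q \in T_1} \Psi_Q^\Gamma$, and define $f_0 : \Sel(M) \to \Lambda$ by
$$ f_0 = -\sum_{Q \in T_0} \Psi_Q^\Gamma = -h - \sum_{j=1}^m f_j - \sum_{j>m} f_j b_j. $$
For $\alpha \in \Sel(M)$ we have $h(\alpha)v = -\sum_{Q \in T_1} r_Q^\Gamma(\alpha) = 0$, since $r$ vanishes on principal id\`eles and is unramified outside the orbits of $T_1$. So $h$ takes values in $\fa$. For $j > m$ we have $f_0(e_j) = -h(e_j) - b_j$. As $\dim \fa \le n$, we may choose the $b_j$ so that these $n$ elements span $\fa$.

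\smallskip
{\em The global character.} Let $T$ be the set of conjugates of the primes in $T_0$. For $w = gQ$ with $Q \in T_0$, let $\psi_w(x)$ be the coefficient of $1$ in $g\Psi_Q(g^{-1}x)$. By Lemma \ref{LCh} there is a tame prime $Q_0 \notin T$, completely split over $F$, with a nontrivial character $\theta_0$ of $U_{Q_0}$ that equals $-\sum_{w \in T} \psi_w$ on $\Sel_T(M)$. In particular $(Q_0,\theta_0)$ realizes $f_0$.

By Lemma \ref{LRec}, the $\psi_w$ and $\theta_0$ come from a character $\psi$ of $C_M$ that is unramified outside $T \cup \{Q_0\}$. The associated map $\Psi$ has local component $\Psi_Q$ at each $Q \in T_0$, and it equals $\theta_0$ on $U_{Q_0}$.

\smallskip
{\em The new lift.} By (1) and (3), the map $r + \Psi v$ is unramified outside the conjugates of $Q_0, \ldots, Q_m$. The inertia group of $gQ_j$ $(0 \le j \le m)$ is the line $\F_p\, gv$. These lines generate $V$, so the new lift is surjective and (i) holds.

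For (ii) we check the hypotheses of Lemma \ref{LGen}. The localization map in (a) is $(f_0, \ldots, f_m) : \Sel(M) \to \Lambda^{m+1}$. Its image projects onto the last $m$ coordinates, and it contains $\fa \times 0 \times \cdots \times 0$ by the choice of the $b_j$. So its index is at most $|\Lambda/\fa| = |V|$. By (2), the decomposition group of $gQ_j$ $(1 \le j \le m)$ contains $gv$ and $gv_j$. For fixed $g$ the elements $gv \wedge gv_j$ span $gv \wedge V$, and the $gv$ span $V$. This gives (b).
\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{T5}]
Put $n = |G||\Delta|$. Choose a chain $G = N_0 \supset N_1 \supset \cdots \supset N_\ell = 1$ of normal subgroups of $G \rtimes \Delta$ that cannot be refined, and put $G_i = G/N_i$. We construct $p$-towers $F_{(i)}/F_0$ and extensions $M_i/F_{(i)}$ with group $G_i \rtimes \Delta$ such that
\begin{enumerate}
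\item[(A)] $M_i/k_0F_{(i)}$ is unramified;
\item[(B)] the same simple $\F_p[\Delta]$-modules occur in $Y(M_i)^{G_i}$ and in $Y(k_0)$;
\item[(C)] $a \ge 6n^2(y+1)$.
\end{enumerate}
For $i = 0$ this is achieved by Proposition \ref{PBoot} and Lemma \ref{LAdm}. Admissible extensions preserve (A), (B) and (C). Whenever (C) holds and Proposition \ref{PUn} applies, the Selmer group has a free summand of rank $2n$.

Suppose that $M_i/F_{(i)}$ has been constructed, and put $V = N_i/N_{i+1}$. By Proposition \ref{PAbs} there is an admissible extension $F'$ of $F_{(i)}$; put $M' = M_iF'$. By Proposition \ref{PLift}, $M'/F'$ has a good lift to $G_{i+1} \rtimes \Delta$. Proposition \ref{PEmb} then gives an extension $\widetilde M/F'$ with group $G_{i+1} \rtimes \Delta$ and
$$ Y(\widetilde M)^{G_{i+1}} = \bigl(Y(\widetilde M)^V\bigr)^{G_i} \simeq Y(M')^{G_i}. $$
So (B) and (C) hold for $\widetilde M/F'$.

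The number of primes of $k_0F'$ that ramify in $\widetilde M$ is $(\dim V+1)|\Delta| \le |G_{i+1}||\Delta|$, so Proposition \ref{PUn} applies to $\widetilde M/F'$. Now use Proposition \ref{PAbs} for $\widetilde M/F'$, with the subfield $M'$ and the set $S$ of primes from Proposition \ref{PEmb}(i). It yields an admissible extension $F_{(i+1)}$ of $F'$ such that $M_{i+1} = \widetilde M F_{(i+1)}$ is unramified over $k_0F_{(i+1)}$. This completes the induction, and we take $F = F_{(\ell)}$ and $M = M_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $F$ and $M$ be as in Theorem \ref{T5}. Since $Y(k_0) = 0$, we have $Y(M)^G = 0$. As $G$ is a $p$-group, $Y(M) = 0$. Thus $M$ is an unramified $p$-extension of $k$ with $p \nmid h(M)$, that is, $M = k^\infty$. In the proof above we have $[F_{(0)}:F_0] \le 6pn^2$ by Proposition \ref{PBoot}, and $[F:F_{(0)}] = p^{2\ell} \le |G|^2$.
\end{proof}

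\begin{proof}[Proof of Corollary \ref{C1}]
Apply Theorem \ref{T1} to $G = B \rtimes P$, and let $L \subseteq k^\infty$ be the fixed field of $B$. Then $k^\infty = L^\infty$, and the Artin map is an isomorphism of Galois modules $\Cl_p(L) \to B$. For $D_p$ and $A_4$ take $k_0 = \Q(\sqrt5\,)$ and $k_0 = \Q(\zeta_7)^+$ over $F_0 = \Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $k_0 = k_1 \cdots k_t$, $\Delta = \Gal(k_0/F_0)$ and $\Delta^{(i)} = \Gal(k_0/k_i)$. Then $p \nmid |\Delta|$. Let $\Delta$ act on $G = G_1 \times \cdots \times G_t$ through its quotients $\Delta_i$, and let $F$ and $M$ be given by Theorem \ref{T5}.

Fix $i$. The kernel of $G \rtimes \Delta \to G_i \rtimes \Delta_i$ is $H_i = (\prod_{j \ne i} G_j) \rtimes \Delta^{(i)}$; let $M^{(i)}$ be its fixed field. The inertia groups in $\Gal(M/F)$ have order prime to $p$, so the $G_i$-extension $M^{(i)}/k_iF$ is unramified. It remains to show that $Y(M^{(i)}) = 0$.

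Since $[k_0:k_i]$ is prime to $p$, we have $Y(k_0)^{\Delta^{(i)}} \simeq Y(k_i) = 0$. By Theorem \ref{T5}, $\Delta^{(i)}$ has no nonzero invariants in $Y(M)^G$ either. Hence every $\psi \in Y(M^{(i)})^{G_i}$ restricts to $0$ on $M$, and so is a character of $H_i$.

For $j \ne i$ the group $\Delta^{(i)}$ maps onto $\Delta_j$, because $k_i \cap k_j = F_0$. By the hypothesis on $G_j^\ab$, the group $H_i$ has no quotient of order $p$. Thus $\psi = 0$. It follows that $Y(M^{(i)}) = 0$ and $M^{(i)} = (k_iF)^\infty$. Finally $\Cl_p(F) \simeq \Cl_p(k_1F)^{\Delta_1} \simeq (G_1^\ab)^{\Delta_1} = 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
There are infinitely many real quadratic fields with class number prime to $p$. This is due to Davenport \& Heilbronn \cite{DH} for $p = 3$, and to Byeon \cite{Bye} for $p > 3$. Let $G_1, \ldots, G_t$ be a list in which each minus group of order at most $N$ appears $N$ times, and apply Theorem \ref{T2} with $F_0 = \Q$ to $t$ distinct fields of this kind. The fields $k_iF$ are totally real, and they are distinct because $[F:\Q]$ is odd.
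\end{proof}

\section{Dihedral Extensions}\label{SDi}

Let $p$ be odd, and write $D_p = \la \sigma, \tau \ra$ with $\sigma^p = \tau^2 = 1$ and $\tau\sigma\tau = \sigma^{-1}$. Let $L/F$ be as in Proposition \ref{PLem}, with $K$ the fixed field of $\tau$. Superscripts $\pm$ denote the eigenspaces of $\tau$; thus $\Cl_p(K) \simeq \Cl_p(L)^+$. Let $\Am$ be the group of $\sigma$-invariant classes in $\Cl_p(L)$, and let $\Am_\st$ be the image of $\Cl_p(k)$ in $\Cl_p(L)$. We use the following result from \cite[\S4]{Lem}.

\begin{prop}\label{PAm}
There is an exact sequence
$$ 1 \lra \Am_\st \lra \Am^- \lra E_F/N_{K/F}E_K \lra 1. $$
If the kernel of $\Cl_p(k) \to \Cl_p(L)$ has order $p^\kappa$, then $\Am^+$ has order $p^{\kappa-1-e}$.
\end{prop}

This kernel is killed by $p$, so $e \le \kappa-1 \le r_p(k)-1$. In particular the triple $(e,r_p(k),r_p(K)) = (1,1,0)$ never occurs, although Conjecture 3 of \cite{Lem} allows it whenever $E_F \ne E_F^p$.

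\begin{proof}[Proof of Theorem \ref{T4}]
Let $\zeta$ be a primitive $p$-th root of unity, and put $\pi = \zeta - \zeta^{-1}$. For $n \ge 1$ we make $B_n = \Z_p[\zeta]/\pi^n$ a $D_p$-module by setting $\sigma x = \zeta x$ and $\tau x = -\bar x$. Then $\tau\pi^j = (-1)^{j+1}\pi^j$. The $\pi^j$ with $0 \le j < \min(n,p-1)$ form a basis of $B_n/pB_n$, and $B_n^\sigma = \pi^{n-1}B_n$ has order $p$. Therefore
$$ \rk B_n^+ = \Bigl\lfloor \frac{\min(n,p-1)}2 \Bigr\rfloor, \qquad
   \rk (B_n^\sigma)^- = \begin{cases} 1 & \text{if $n$ is odd}, \\ 0 & \text{if $n$ is even}. \end{cases} $$
For $1 \le n \le p$, the odd values of $n$ give all ranks $0 \le \rk B_n^+ \le \frac{p-1}2$, and the even values give all ranks $1 \le \rk B_n^+ \le \frac{p-1}2$.

Given $(r,e,R)$, we can thus choose $n_1, \ldots, n_{r-1} \in \{1, \ldots, p\}$, exactly $e$ of them odd, such that $B = \bigoplus B_{n_i}$ satisfies $\rk B^+ = R$. Put $G = B \rtimes \la\sigma\ra$, so that $G \rtimes \la\tau\ra = B \rtimes D_p$. Then $G^\ab = B/\pi B \times \la\sigma\ra \simeq (\Z/p)^r$, and $\tau$ acts on it by inversion. So $G$ is a minus group, of order at most $p^{pN}$.

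Let $F$ be the field of Theorem \ref{T3} for the bound $p^{pN}$. Let $k/F$ be a quadratic extension with $\Gal(k^\infty/F) \simeq B \rtimes D_p$, and let $L$ be the fixed field of $B$. Then $\Cl_p(L) \simeq B$, $r_p(k) = r$ and $r_p(K) = R$.

The map $\Cl_p(k) \to \Cl_p(L)$ is the transfer $G^\ab \to B$. It sends $\sigma$ to $\sigma^p = 1$, and $b \in B$ to $(1 + \zeta + \cdots + \zeta^{p-1})b = 0$. So $\Am_\st$ is trivial, and Proposition \ref{PAm} gives $(E_F : N_{K/F}E_K) = |(B^\sigma)^-| = p^e$.
\end{proof}

\section{Examples}

Take $B = B_n$ in the last proof, now with $n$ arbitrary. Then $\Cl_p(k) \simeq (p,p)$, while $\Cl_p(K) \simeq B_n^+$ has order $p^{\lfloor n/2 \rfloor}$ and rank at most $\frac{p-1}2$. So if the base field may vary, the exponent of $\Cl_p(K)$ is unbounded even when $\Cl_p(k) \simeq (p,p)$. For $p = 3$ and $j \ge 1$ we find
$$ \begin{array}{c|c|c|c}
  n & \Cl_3(k) & \Cl_3(K) & \Cl_3(L) \\ \hline
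  2j & (3,3) & (3^j) & (3^j,3^j) \\
  2j+1 & (3,3) & (3^j) & (3^{j+1},3^j)
\end{array} $$
The second row is the pattern found by computation over $\Q$ in \cite[\S8]{Lem} for $j \le 5$. By Theorem \ref{T3}, any finite number of these cases occur over one and the same totally real field.

For $B = B_1^{r-1}$ the group $G = (\Z/p)^r$ is abelian and $e = r-1$. Theorem 3 of \cite{Lem} produces a nonabelian unramified extension of degree $p^3$ over $k$ when $r_p(k) \ge e+2$. The example shows that this hypothesis cannot be weakened to $r_p(k) \ge e+1$, for any value of $e$.

Finally, let $p = 2$ and $|\Delta| = 3$, write $A_4 = V \rtimes \Delta$ with $V = \F_2^2$, and apply Theorem \ref{T1} to $G = V^n$ and $k_0 = \Q(\zeta_7)^+$. The fixed field $L$ of $V^{n-1}$ is an $A_4$-extension of $F$, unramified over its cubic subextension $k$. The fixed field $K$ of $V^{n-1} \rtimes \Delta$ is a quartic subextension. Neither $V^n \rtimes \Delta$ nor $V^{n-1} \rtimes \Delta$ has a quotient of order $2$, so $h(F)$ and $h(K)$ are odd, whereas $\Cl_2(k)$ has rank $2n$. Hence any extension of the inequality $\rk \Cl_2(K) \ge \rk \Cl_2(k) - 2$ in Conjecture 1 of \cite{Lem} from $\Q$ to base fields of odd class number must contain a term depending on the base.

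\begin{thebibliography}{99}

\bibitem{Boe} R. B\"olling, {\em On ranks of class groups of fields in dihedral extensions over $\Q$ with special reference to cubic fields}, Math. Nachr. {\bf 135} (1988), 275--310.

\bibitem{BBH1} N. Boston, M. R. Bush, F. Hajir, {\em Heuristics for $p$-class towers of imaginary quadratic fields}, Math. Ann. {\bf 368} (2017), 633--669.

\bibitem{BBH2} N. Boston, M. R. Bush, F. Hajir, {\em Heuristics for $p$-class towers of real quadratic fields}, J. Inst. Math. Jussieu {\bf 20} (2021), 1429--1452.

\bibitem{Bye} D. Byeon, {\em Indivisibility of class numbers and Iwasawa $\lambda$-invariants of real quadratic fields}, Compositio Math. {\bf 126} (2001), 249--256.

\bibitem{DH} H. Davenport, H. Heilbronn, {\em On the density of discriminants of cubic fields II}, Proc. Roy. Soc. London Ser. A {\bf 322} (1971), 405--420.

\bibitem{Fro} A. Fr\"ohlich, {\em Central extensions, Galois groups, and ideal class groups of number fields}, Contemp. Math. {\bf 24}, Amer. Math. Soc. 1983.

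\bibitem{GM} G. Gras, A. Munnier, {\em Extensions cycliques $T$-totalement ramifi\'ees}, Publ. Math. Besan\c con, 1998.

\bibitem{GK} C. Greither, T. Kataoka, {\em On the Galois module structure of minus class groups}, arXiv:2404.11823.

\bibitem{HMR} F. Hajir, C. Maire, R. Ramakrishna, {\em On Ozaki's theorem realizing prescribed $p$-groups as $p$-class tower groups}, Algebra Number Theory {\bf 18} (2024), 771--786.

\bibitem{KO} T. Kataoka, M. Ozaki, {\em Construction of a $p$-extension of number fields whose unit group has prescribed Galois module structure}, arXiv:2603.17395.

\bibitem{Kim} K.-S. Kim, {\em Maximal unramified $p$-extensions with prescribed Galois groups: a quantitative refinement of Ozaki's theorem}, arXiv:2609.22766.

\bibitem{Klys} J. Klys, {\em Reflection principles for class groups}, arXiv:1605.04371.

\bibitem{Lem} F. Lemmermeyer, {\em Class groups of dihedral extensions}, Math. Nachr. {\bf 278} (2005), 679--691; our numbering refers to arXiv:math/0301387.

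\bibitem{LWZ} Y. Liu, M. M. Wood, D. Zureick-Brown, {\em A predicted distribution for Galois groups of maximal unramified extensions}, Invent. Math. {\bf 237} (2024), 49--116.

\bibitem{MS} C. Maire, K. Sankara, {\em On $S$-split $p$-Hilbert class field towers with prescribed Galois groups}, arXiv:2508.07946.

\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg, {\em Cohomology of number fields}, 2nd ed., Springer 2008.

\bibitem{Oza} M. Ozaki, {\em Construction of maximal unramified $p$-extensions with prescribed Galois groups}, Invent. Math. {\bf 183} (2011), 649--680.

\bibitem{Sha} I. R. Shafarevich, {\em Extensions \`a points de ramification donn\'es}, Publ. Math. IH\'ES {\bf 18} (1963), 71--95.

\bibitem{Yah} O. Yahagi, {\em Construction of number fields with prescribed $l$-class groups}, Tokyo J. Math. {\bf 1} (1978), 275--283.

\end{thebibliography}

\end{document}
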